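\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amscd,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\co{\colon\thinspace}
\def\id{\mathrm{id}}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\ff{\mathfrak f}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fp{\mathfrak p}\def\fs{\mathfrak s}
\def\cL{\mathcal L}\def\cH{\mathcal H}\def\cO{\mathcal O}

\title{On the exponents of derived Lie powers over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Barratt's exponent problem for free simplicial Lie algebras over a commutative ring. Let $p\geq 5$. Over a regular $\mathbb Z_{(p)}$-algebra of dimension $d$, we show that all derived Lie powers of a module killed by $p^r$ have homotopy groups killed by $p^{2(r+1)(d+1)}$. A bound depending only on $r$ and the ring holds over every quasi-excellent $\mathbb Z_{(p)}$-algebra of finite dimension. In the end we show that the order of the identity of a derived Lie power has no bound independent of the ring.
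\end{abstract}

\maketitle

\section{Introduction}
By the work of Cohen, Moore and Neisendorfer \cite{CMN79,Nei87}, the homotopy groups of a simply connected mod $p^r$ Moore space are killed by $p^{r+1}$ when $p\geq5$. Barratt, who had given bounds growing with the degree \cite{Bar60}, conjectured the same for every double suspension whose identity has order $p^r$. This has recently been disproved \cite{HWY26,IKMS26a}. In fact there are finite suspensions of finite order with no homotopy exponent at all, so that Moore's conjecture fails too \cite{HLWY26,IKMS26b}.

In \cite{HLWY26} the elements of large order are found in the layers of the Goodwillie tower, which are the homogeneous parts of a free spectral Lie algebra. They are detected by Brown--Peterson homology, whose coefficient ring has infinite dimension. It remains to understand what happens at a fixed chromatic height $h$, where the coefficient ring of Morava $E$-theory is regular of dimension $h$. The exponents of free spectral Lie algebras at a fixed height are among the problems raised by Heuts \cite[Problem (B)]{Heu20}.

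In this work we solve the algebraic form of this problem for $p\geq 5$. Let $R$ be a commutative ring and let $Y$ be a connective complex of projective $R$-modules. We denote by
\[L(Y)=\bigoplus_{n\geq1}L_n(Y)\]
the levelwise free Lie algebra on the simplicial module associated with $Y$. Thus $L_n$ is the derived $n$-th Lie power in the sense of Dold and Puppe \cite{DP61}. Over $\mathbb Z$ these functors form the first page of the lower central series spectral sequence \cite{Cur65}, and their values on Moore complexes were studied by Leibowitz \cite{Lei72}. We say that $g\in R$ \emph{annihilates} a complex if $g\cdot\id=0$ in the derived category. If $f$ annihilates $Y$, then $f^n$ annihilates $L_n(Y)$ by functoriality. The problem is to find a bound which does not depend on $n$.

\begin{thm}\label{thm:main}
Let $p\geq5$ be a prime, let $R$ be a commutative $\mathbb Z_{(p)}$-algebra, and let $Y$ be a connective perfect complex annihilated by $f\in R$.
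\begin{enumerate}
\item If $R$ is regular of finite dimension $d$, then $(pf)^{2(d+1)}$ annihilates $L_n(Y)$ for all $n\geq1$.
\item If $R$ is quasi-excellent of finite dimension, then there is an integer $e$, depending only on $R$, such that $(pf)^{e}$ annihilates $L_n(Y)$ for all $n\geq1$.
\end{enumerate}
\end{thm}

The bound on homotopy groups extends to arbitrary modules killed by $f$ (see Corollary \ref{cor:modules}). On the other hand, the ring has to enter the bound.

\begin{thm}\label{thm:example}
Let $p$ be an odd prime. For every $a\geq1$ there are a finitely generated $\mathbb Z_{(p)}$-algebra $R$, a connective perfect complex $Y$ annihilated by $p$, and an integer $n$, such that $p^a$ does not annihilate $L_n(Y)$.
\end{thm}

Over $\mathbb Z$ a torsion complex is a sum of Moore complexes, and this is what makes the method of \cite{CMN79} applicable. Such a splitting is not available in higher dimension, but it exists locally on a blow-up. We use this to reduce Theorem \ref{thm:main} to discrete valuation rings, at the cost of a fixed power. The reduction is of Brian\c{c}on--Skoda type \cite{LS81}; see \cite{MMRS25} for related uses of blow-ups in the derived category, and \cite{HL11} for the local diagonalization of complexes. The valuation rings which occur are arbitrarily ramified. We treat them all at once, by carrying out the decomposition of \cite{CMN79} for simplicial Lie algebras over $\mathbb Z[t]_{(p,t)}$.

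Our results fall short of the topological problem. Blow-ups and valuation rings are not available as commutative algebras over Morava $E$-theory, and we do not prove that $v_h$-periodic homotopy groups have an exponent. We do not treat $p=2,3$ in Theorem \ref{thm:main}, and we are not aware of a statement of the algebraic problem in print.

The paper is organized as follows. Section \ref{sec:val} contains the valuative criterion. In Section \ref{sec:dec} we show how to remove one generator from a free simplicial Lie algebra. This is applied in Section \ref{sec:moore} to the cone of $t$, which gives Theorem \ref{thm:main}. Theorem \ref{thm:example} is proved in Section \ref{sec:ring}. The appendix, Section \ref{sec:app}, gives a proof of the result of \cite{CMN79} on differential graded Lie algebras that we use.

\section{On a valuative criterion}\label{sec:val}
For $b\in R$, let $K(b)$ be the complex $R\xrightarrow{b}R$ in degrees $1$ and $0$. It is annihilated by $b$. We write $C[m]$ for the complex $C$ shifted up by $m$.

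Let $P$ be a perfect complex over $R$. We say that $g\in R$ \emph{kills $P$ valuatively} if $g$ kills $H_*(P\otimes_RV)$ for every homomorphism $R\to V$ to a field or a discrete valuation ring.

\begin{thm}\label{thm:val}
Let $R$ be regular of finite dimension $d$. If $g$ kills a perfect complex $P$ valuatively, then $g^{d+1}$ annihilates $P$.
\end{thm}

We need Bhatt's derived direct summand theorem and an elementary lemma.

\begin{thm}[Bhatt {\cite[Theorem 1.2]{Bha18}}]\label{thm:Bhatt}
If $R$ is a regular ring and $X\to\operatorname{Spec}R$ is proper and surjective, then $R\to R\Gamma(X,\cO_X)$ has a retraction in the derived category of $R$.
\end{thm}

For a map $\delta$ of finite projective modules, $I_j(\delta)$ denotes the ideal of $j\times j$ minors, with $I_0(\delta)=(1)$.

\begin{lem}\label{lem:diag}
Let $P$ be a bounded complex of finite free modules over a local domain $O$. Suppose that $I_j(\delta)$ is principal for every differential $\delta$ and every $j$. Then $P$ is a direct sum of shifts of $O$ and of complexes $K(a)$, where each $a$ is nonzero and satisfies $I_j(\delta)=aI_{j-1}(\delta)$ for some $\delta$ and $j$ with $I_j(\delta)\neq0$.
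\end{lem}
\begin{proof}
Since $O$ is local, a nonzero principal ideal $I_1(\delta)$ is generated by an entry $a_1$ of the matrix. Clearing its row and column leaves a block $\delta'$ with $I_j(\delta)=a_1I_{j-1}(\delta')$. By induction $\delta$ has a diagonal form with nonzero entries $a_1,\ldots,a_s$, and $I_j(\delta)=(a_1\cdots a_j)$.

In particular the module of cycles $Z_i\subset P_i$ is a free direct summand. Choose complements $C_i$. The induced injection $C_i\to Z_{i-1}$ has the same ideals of minors as $\delta\co P_i\to P_{i-1}$. We diagonalize it by choosing bases of $C_i$ and $Z_{i-1}$, and these choices are independent for different $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
We may assume that $R$ is a domain, that $g\neq0$, and that $P$ is a bounded complex of finite projective modules. Consider the ideals
\[I_j(\delta),\qquad I_j(\delta)+gI_{j-1}(\delta),\]
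for all differentials $\delta$ and all $j\geq1$ with $I_j(\delta)\neq 0$. Let $X$ be the blow-up of their product. It is an integral scheme of dimension at most $d$, proper and birational over $R$, on which each of these ideals is invertible.

Let $O$ be a local ring of $X$, and decompose $P\otimes_RO$ by Lemma \ref{lem:diag}. No shift of $O$ occurs, since $g\neq0$ kills the homology over the fraction field. Consider a summand $K(a)[i]$. The ideal $(a,g)$ is principal by the choice of $X$, so one of $a$ and $g$ divides the other. Suppose that $a$ does not divide $g$. Then $a=gc$, with $c$ a nonzero element of the maximal ideal. The Noetherian local domain $O$ is dominated by a discrete valuation ring $V$ of its fraction field, and $g$ does not kill $V/aV$. This contradicts the hypothesis.

Hence $g$ is null homotopic on every stalk of the pullback $P_X$. So it kills the cohomology sheaves of $\mathcal End(P_X)$. The hypercohomology spectral sequence has nonzero terms only for $H^s(X,-)$ with $0\leq s\leq d$. Therefore $g^{d+1}$ kills
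\[H^0(X,\mathcal End(P_X))=H^0\big(\operatorname{End}(P)\otimes_RR\Gamma(X,\cO_X)\big).\]
By Theorem \ref{thm:Bhatt}, this group contains $H^0(\operatorname{End}(P))$ as a direct summand.
\end{proof}

\begin{cor}\label{cor:val}
Let $R$ be quasi-excellent of finite dimension. There is an integer $e_0$ such that $g^{e_0}$ annihilates $P$ whenever $g$ kills a perfect complex $P$ valuatively.
\end{cor}
\begin{proof}
By Gabber's local uniformization theorem \cite[Expos\'e VII, Theorem 1.1]{ILO14}, there is an $h$-cover $\operatorname{Spec}R'\to\operatorname{Spec}R$ with $R'$ regular and of finite type over $R$. Let $d'=\dim R'$, and let $J$ be the homotopy fiber of $R\to R'$. An $h$-cover of Noetherian schemes is descendable \cite[Proposition 11.25]{BS17}. This means that $J^{\otimes s}\to R$ is null for some $s$, where tensor products are derived.

Thus $P$ is a retract of $P\otimes\operatorname{cone}(J^{\otimes s}\to R)$. This complex has a filtration with the $s$ quotients $P\otimes R'\otimes J^{\otimes i}$, $0\leq i<s$. Each of them is annihilated by $g^{d'+1}$, by Theorem \ref{thm:val} over $R'$. We take $e_0=s(d'+1)$.
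\end{proof}

\section{Decomposition of a free simplicial Lie algebra}\label{sec:dec}
In this section and the next, $p\geq5$ and all rings are $\mathbb Z_{(p)}$-algebras. We identify a simplicial module with its normalized chain complex. All objects have an additional grading by \emph{weight}, and they are of finite type in each weight. Generators and Lie algebras lie in positive weights. An \emph{equivalence} is a weight-preserving map inducing an isomorphism on homotopy groups.

The functor $L$ preserves homotopies and commutes with base change and filtered colimits. Each $L_n$ preserves bounded complexes of finite projective modules \cite{DP61}. The enveloping algebra $UL(C)$ is the levelwise tensor algebra on $C$, which is equivalent to the usual tensor algebra $T(C)$ by the Eilenberg--Zilber theorem.

The shuffle map makes the chain complex of a simplicial Lie algebra $\fg$ into a differential graded Lie algebra. Let $\cL(C)$ be the free differential graded Lie algebra on $C$. A chain map $C\to\fg$ then extends both to $L(C)\to\fg$ and to $\cL(C)\to\fg$. In particular there is a natural map $\cL(C)\to L(C)$, and every chain map $C'\to\cL(C)$ induces a map $L(C')\to L(C)$. These induced maps are compatible with composition.

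We associate with a cycle $x\in\fg$ of degree $d$ a map of complexes
\[S(x)\longrightarrow\fg.\]
If $d$ is even, let $S(x)=L(R[d])$, with the map determined by $x$. If $d$ is odd, put
\begin{equation}\label{eq:sc}
\fs=L(R[d-1])\subset\fc=L(K(1)[d-1]).
\end{equation}
Sending the top generator to $x$ and the bottom one to zero gives a map $\fc\to\fg$ which vanishes on $\fs$, and we let $S(x)=\fc/\fs$. Since $\fc$ is contractible, $S(x)\simeq\fs[1]$.

The main result of this section allows us to remove generators one at a time. Its odd case is a form of the algebraic EHP splitting at odd primes (compare \cite{Sch66}).

\begin{thm}\label{thm:elim}
Let $M$ be a graded vector space over $\mathbb F=\mathbb F_p$, with zero differential. Let $\lambda\co\cL(M)\to\mathbb F$ be a homogeneous functional vanishing on brackets, and let $x$ be a homogeneous element with $\lambda(x)=1$. Let $M'$ be a space of free generators of the graded Lie algebra $\ker\lambda$. If $x$ has odd degree, assume that $M$ lies in positive degrees. Then
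\[S(x)\oplus L(M')\longrightarrow L(M)\]
is an equivalence.
\end{thm}

Such a space $M'$ exists, because subalgebras of free graded Lie algebras over $\mathbb F$ are free (see \cite[Chapter 8]{Nei10}). The proof uses the following comparison lemma.

\begin{lem}\label{lem:PBW}
Let $\fa\to\fg$ and $\fb\to\fg$ be maps of simplicial Lie algebras over $\mathbb F$.
\begin{enumerate}
\item If the multiplication $U\fa\otimes U\fb\to U\fg$ is an equivalence in weights $\leq n$, then so is $\fa\oplus\fb\to\fg$.
\item If $\fa\to\fg$ induces an equivalence of the bar constructions $B(\mathbb F,U(-),\mathbb F)$, then it is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The map in (1) preserves the Poincar\'e--Birkhoff--Witt filtrations, and its associated graded map is $\operatorname{Sym}(\fa\oplus\fb)\to\operatorname{Sym}(\fg)$. In a fixed weight, the terms $\operatorname{Sym}^j$ with $j\geq2$ depend only on smaller weights. By induction on the weight they are mapped by equivalences, hence so is $\operatorname{Sym}^1$.

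The same induction, applied to the filtration by bar length, shows in (2) that $U\fa\to U\fg$ is an equivalence. Now apply (1) with $\fb=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elim}]
Put $\fg=L(M)$, $\fh=L(M')$ and $d=|x|$. By the graded Poincar\'e--Birkhoff--Witt theorem, $T(M)=U\cL(M)$ is a free right module over $T(M')=U(\ker\lambda)$. A basis is $\{x^i\}_{i\geq0}$ if $d$ is even, and $\{1,x\}$ if $d$ is odd. The even case now follows from Lemma \ref{lem:PBW}(1).

Suppose that $d$ is odd. Since $M$ lies in positive degrees, it is the quotient of a connective acyclic complex $D$. Put $\fp=L(K(1)[d-1]\oplus D)$. This is a contractible Lie algebra which contains $\fc$ and maps onto $\fg$. Let $\ff=\fp\times_{\fg}\fh$. Taking the difference of the two maps to $\fg$ gives the lower row of a diagram of complexes with exact rows
\[
\begin{CD}
0@>>>\fs@>>>\fc\oplus\fh@>>>S(x)\oplus\fh@>>>0\\
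@. @VVV @VV\simeq V @VVV\\
0@>>>\ff@>>>\fp\oplus\fh@>>>\fg@>>>0.
\end{CD}
\]
The sign on $\fh$ is irrelevant, so it suffices to prove that $\fs\to\ff$ is an equivalence.

Let $(a,b)\in\fp\times\fh$ act on $w\in U\fg$ by $aw-wb$. Then $\ff$ kills $1$. The resulting map
\[U(\fp\times\fh)\otimes_{U\ff}\mathbb F\longrightarrow U\fg\]
is an isomorphism, since its associated graded map is $\operatorname{Sym}((\fp\oplus\fh)/\ff)\to\operatorname{Sym}(\fg)$. By Shapiro's lemma in each simplicial degree, and the contractibility of $\fp$, we obtain
\[B(\mathbb F,U\ff,\mathbb F)\simeq B(\mathbb F,U\fp\otimes U\fh,U\fg)\simeq B(U\fg,U\fh,\mathbb F).\]
The K\"unneth spectral sequence shows that the homotopy of the last term is $T(M)\otimes_{T(M')}\mathbb F$, with basis $1,x$.

Let $w$ be the weight of $x$. The bar construction of $U\fs$ also has just one class of positive weight, in weight $w$ and degree $d$. Both $\fs$ and $\ff$ are acyclic in weights below $w$, by the induction in Lemma \ref{lem:PBW}. So in weight $w$ the map of bar constructions is the suspension of $\fs\to\ff$.

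The generator of $\fs$ is sent to the boundary of $x\in\pi_d\fg$ in the lower row. This boundary is nonzero. Otherwise $x$ would come from $\pi_d\fh$, and its image in $T(M)$ would lie in $T(M')$. Hence the bar constructions are equivalent, and Lemma \ref{lem:PBW}(2) applies.
\end{proof}

We also record two standard consequences of Lazard's elimination theorem \cite[Chapter II, \S2.9]{Bou72}. For complexes of free modules it gives
\begin{equation}\label{eq:Lazard}
L(C\oplus C')\simeq L(C)\oplus L(T(C)\otimes C').
\end{equation}
The second summand is the kernel of the projection to $L(C)$, and its generators are included by iterated brackets. The first consequence is the algebraic Hilton--Milnor theorem for Moore complexes.

\begin{lem}\label{lem:HM}
Let $B\subset R$ be totally ordered by divisibility. Let $W$ be a direct sum of complexes $K(b)[m]$ with $b\in B$ and $m\geq0$, all of weight at least $w$. Then the weight $n$ part of $L(W)$ is equivalent to a finite sum of complexes $L_j(K(b)[m])$, with $b\in B$, $m\geq0$ and $j\leq n/w$.
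\end{lem}
\begin{proof}
If $b$ divides $b'$, then $b'$ is null homotopic on $K(b)$, so $K(b)\otimes K(b')\simeq K(b)\oplus K(b)[1]$. Apply \eqref{eq:Lazard} with $C$ a summand of least weight. The complex $T(C)\otimes C'$ is equivalent to one of the same form as $W$, with one summand fewer in that weight. After finitely many steps all remaining generators have weight greater than $n$.
\end{proof}

\begin{lem}\label{lem:sphere}
If $d$ is even and $j\geq2$, then $p$ annihilates $L_j(R[d])$.
\end{lem}
\begin{proof}
By base change we may take $R=\mathbb Z_{(p)}$. Let $C=R[d]$, with generator $\iota$. Two applications of \eqref{eq:Lazard} give
\[L(C\oplus C)\simeq L(C)\oplus L(C)\oplus L(Q),\]
where $Q$ is a sum of tensor powers $C^{\otimes i}$ with $i\geq2$. Under the fold map to $L(C)$, their generators go to iterated brackets of $\iota$. These vanish since $[\iota,\iota]=0$. So $L(Q)\to L(C)$ is null homotopic.

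It follows that $L(a+b)=L(a)+L(b)$ on $\pi_*L(C)$, for all scalars $a,b$. Thus $L_j(p)$ acts as $p$. It also acts as $p^j$, whence $p$ kills $\pi_*L_j(C)$. Over $\mathbb Z_{(p)}$ every complex is equivalent to its homology, so $p$ annihilates $L_j(C)$.
\end{proof}

\section{On the universal Moore complex}\label{sec:moore}
Let $\Lambda=\mathbb Z[t]_{(p,t)}$. A bar will denote reduction to the residue field $\mathbb F$.

\begin{thm}\label{thm:moore}
For all $m\geq0$ and $n\geq1$, the element $pt$ kills $\pi_*L_n(K(t)[m])$.
\end{thm}

Let $Y=K(t)[m]$, with generators $u$ and $v$ of weight $1$ and of degrees $m$ and $m+1$. Let $\cL$ be the free graded Lie algebra on $u,v$ over $\mathbb Z_{(p)}$, with the derivation $\partial$ given by $\partial v=u$ and $\partial u=0$. Then $\cL(Y)=\cL\otimes\Lambda$, with differential $t\partial$.

When $m$ is odd, put $x_j=\operatorname{ad}(v)^{j-1}(u)$. By the Leibniz rule,
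\begin{equation}\label{eq:dx}
\partial x_j=\sum_{i=1}^{j-1}\binom{j-1}{i}[x_i,x_{j-i}]=\frac12\sum_{i=1}^{j-1}\binom{j}{i}[x_i,x_{j-i}].
\end{equation}
So for $k\geq1$ we have elements of weight $p^k$ in $\cL$ given by
\[\tau_k=x_{p^k},\qquad \sigma_k=p^{-1}\partial\tau_k.\]
The degree of $\tau_k$ is odd, that of $\sigma_k$ is even, and $\partial\sigma_k=0$. The following proposition is proved in Section \ref{sec:app}.

\begin{prop}[Cohen--Moore--Neisendorfer \cite{CMN79}]\label{prop:CMN}
If $m$ is even, let $\cH\subset\bar\cL$ be the part of weight at least $2$.

If $m$ is odd, let $\cH_0$ be the kernel of $\bar\cL\to\mathbb Fv$, and let $\cH_1$ be the part of weight at least $2$. There are subalgebras $\cH_1\supset\cH_2\supset\cdots$ such that $\cH_{k+1}$ is an ideal of $\cH_k$, and the quotient is abelian with basis $\tau_k,\sigma_k$. Let $\cH=\bigcap_k\cH_k$.

In both cases $\cH$ has a set of homogeneous free generators of the form $\{w_\alpha,\partial w_\alpha\}_\alpha$.
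\end{prop}

Lift each $w_\alpha$ to a homogeneous element of $\cL$. The lift and its image under $\partial$ define a chain map from a shift of $K(t)$ to $\cL(Y)$. Let $W$ be the sum of these shifts. It lies in weights at least $2$, and we have a map
\begin{equation}\label{eq:W}
L(W)\longrightarrow L(Y).
\end{equation}

We need one more construction, the analogue of the fiber of a degree map on an odd sphere. Let $d\geq0$ be even, and let $c$ lie in the maximal ideal of $\Lambda$. As in \eqref{eq:sc}, put $\fs=L(\Lambda[d])\subset\fc=L(K(1)[d])$. Define $Z(c)$ as the pushout of simplicial modules
\[\fc\longleftarrow\fs\xrightarrow{L(c)}\fs.\]
The chain map $K(1)\to K(c)$ given by $1$ in degree $1$ and by $c$ in degree $0$, together with the inclusion of $\fs$, induces
\[Z(c)\longrightarrow L(K(c)[d]).\]
Suppose that $y,z$ are elements of a simplicial Lie algebra $\fg$ over $\Lambda$, where $z$ is a cycle of degree $d$ and $y$ has boundary $cz$. They give a map $Z(c)\to\fg$ with the following two properties.
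\begin{enumerate}
\item[(a)] Its reduction is the map $S(\bar y)\oplus S(\bar z)\to\bar\fg$. Indeed $\bar c=0$, so $\bar Z(c)=\bar\fc/\bar\fs\oplus\bar\fs$.
\item[(b)] The complex $Z(c)$ is equivalent to the cone of $L(c)$, which is the sum of the complexes $L_j(\Lambda[d])\otimes K(c^j)$. The term $j=1$ is annihilated by $c$. The other terms are annihilated by $p$, by Lemma \ref{lem:sphere}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:moore}]
We use induction on $n$, for all $m$ at once. The case $n=1$ is clear, so let $n\geq2$. By Lemma \ref{lem:HM} and the induction hypothesis, $pt$ kills the homotopy of $L(W)$ in weight $n$.

In each weight, the complexes below are bounded complexes of finite free $\Lambda$-modules. By Nakayama's lemma, a map between them is an equivalence as soon as its reduction is.

\emph{The case of even $m$.} The pair $v,u$ and \eqref{eq:W} give a map
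\[Z(t)\oplus L(W)\longrightarrow L(Y).\]
By (a), its reduction is $S(v)\oplus S(u)\oplus L(\bar W)\to L(\bar Y)$. Apply Theorem \ref{thm:elim} first to $u$, and then to $v$. The second application is allowed, since the generators left after the first have positive degree. The subalgebra which remains is $\cH$, and it is freely generated by $\bar W$. So the map is an equivalence, and the claim follows from (b).

\emph{The case of odd $m$.} Let $\ff$ be the kernel of $L(Y)\to L(\Lambda[m+1])$, the map which kills $u$. The map $\cL(Y)\to L(Y)$ sends $u$ and all elements of weight at least $2$ into $\ff$. The cycle $u$, the pairs $\tau_k,\sigma_k$ and \eqref{eq:W} therefore give a map
\begin{equation}\label{eq:F}
S(u)\oplus\bigoplus_{k\geq1}Z_k\oplus L(W)\longrightarrow\ff,
\end{equation}
where $Z_k$ is the copy of $Z(pt)$ belonging to $\tau_k,\sigma_k$.

We claim that \eqref{eq:F} is an equivalence. Let $M_k$ be a space of free generators of $\cH_k$; it lies in positive degrees. Theorem \ref{thm:elim}, applied to $v$, shows that $L(M_0)\to\bar\ff$ is an equivalence. Next apply it to $u$, and then successively to $\sigma_1,\tau_1,\ldots,\sigma_{k-1},\tau_{k-1}$. This gives an equivalence
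\[S(u)\oplus\bigoplus_{1\leq i<k}\big(S(\sigma_i)\oplus S(\tau_i)\big)\oplus L(M_k)\longrightarrow\bar\ff.\]
The algebras $\cH$ and $\cH_k$ agree in weights below $p^k$. So $L(\bar W)\to L(M_k)$ is an equivalence in these weights, by Lemma \ref{lem:PBW}(1). Since $k$ is arbitrary, the claim follows from (a).

In weight $n$, the summand $S(u)$ is equivalent to $L_n(\Lambda[m-1])[1]$, which is annihilated by $p$. Each $Z_k$ is annihilated by $pt$, by (b). Hence $pt$ kills $\pi_*\ff$ in weight $n$.

Finally, $Y[1/t]$ is acyclic, so every element of $\pi_*L_n(Y)$ is killed by a power of $t$. On the other hand, $t$ acts injectively on
\[\pi_*L_n(\Lambda[m+1])=\pi_*L_n(\mathbb Z_{(p)}[m+1])\otimes_{\mathbb Z_{(p)}}\Lambda.\]
Thus the map from the first group to the second is zero. Consequently $\pi_*\ff\to\pi_*L(Y)$ is surjective in weight $n$, and the induction is complete.
\end{proof}

\begin{remark}
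The last step is the reason for keeping $t$ as a variable. After specializing $t$, the fiber sequence of $\ff$ would leave an extension problem at each stage of the induction, and the resulting factors of $p$ could accumulate.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The complex $L_n(Y)$ is perfect. By Theorem \ref{thm:val} and Corollary \ref{cor:val}, it suffices to show that $(pf)^2$ kills it valuatively; in (2) we can then take $e=2e_0$.

Let $R\to V$ be a homomorphism to a field or a discrete valuation ring. We may assume that $pf\neq0$ in $V$. If $p$ is invertible in $V$, then $V$ contains $\mathbb Q$. In this case $L_n(Y\otimes V)$ is a retract of the $n$-th tensor power of $Y\otimes V$, so it is annihilated by $f$.

Otherwise $V$ is a discrete valuation ring, flat over $\mathbb Z_{(p)}$. The complex $Y\otimes V$ is equivalent to a finite sum of complexes $K(b)[m]$, with $b$ a non-unit dividing $f$. By Lemma \ref{lem:HM}, it suffices to consider $L_j(K(b)[m])$.

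Let $\Lambda'$ be the localization of $V[t]$ at the ideal generated by $t$ and the maximal ideal of $V$. It is flat over $\Lambda$, and $V=\Lambda'/(t-b)$. So each homotopy group of $L_j(K(b)[m])$ is an extension of a kernel by a cokernel of $t-b$ acting on $\pi_*L_j(K(t)[m])\otimes_\Lambda\Lambda'$. Both are killed by $pb$, by Theorem \ref{thm:moore}. Hence the group is killed by $(pf)^2$.
\end{proof}

For a module $M$, we define $L_n(M)$ using a projective resolution.

\begin{cor}\label{cor:modules}
Let $R$ be as in Theorem \ref{thm:main}, and let $M$ be any $R$-module with $fM=0$. Then $\pi_*L_n(M)$ is killed, for all $n$, by the power of $pf$ given there. In particular, if $R=W(\mathbb F_q)[[u_1,\ldots,u_{h-1}]]$ is a Lubin--Tate ring and $p^rM=0$, then
\[p^{2(r+1)(h+1)}\,\pi_*L(M)=0.\]
\end{cor}
\begin{proof}
In the derived category $M$ is a retract of $M\otimes K(f)$. The latter is a filtered colimit of complexes $Y_\alpha\otimes K(f)$, with $Y_\alpha$ connective and perfect. Theorem \ref{thm:main} applies to each of these, and $\pi_*L_n$ commutes with filtered colimits.
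\end{proof}

\section{On the dependence on the ring}\label{sec:ring}
In this section $p$ is odd and $A=\mathbb Z_{(p)}$. Let $E=(\mathbb Z/p)^k$ act on itself by translation, and put $n=p^k$. Let $\mathrm{Lie}(n)$ be the multilinear part of the free Lie algebra over $A$ on the set $E$.

We use the following result of Huang, Li, Wu and Yang \cite[Lemma 5.2]{HLWY26}: for arbitrarily large $k$, the $A[E]$-module $\mathrm{Lie}(n)$ has an endomorphism $\phi$ whose trace is a unit. (The sign twist in their statement is trivial on $E$, since $p$ is odd.) We fix such a $k$.

\begin{prop}\label{prop:trace}
If $c\in A$ annihilates $\mathrm{Lie}(n)\otimes K(p)^{\otimes E}$ in the derived category of $A[E]$, then $p^{k+1}$ divides $c$.
\end{prop}

The antisymmetrization in the proof is the one used in \cite[Lemma 6]{IKMS26b}.

\begin{proof}
We have $K(p)^{\otimes E}=(\wedge^*A[E],p\delta)$, where $\delta$ is contraction with the augmentation. Let $C_*$ be the homogeneous bar resolution of $A$. Thus $C_{j-1}$ has the $j$-tuples of elements of $E$ as a basis. We write $\delta$ also for its differential, and $\epsilon$ for its augmentation.

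By hypothesis, $c$ times the inclusion of the degree zero term is null in the derived category. So there are $E$-maps
\[h_j\co\mathrm{Lie}(n)\otimes C_{j-1}\longrightarrow\mathrm{Lie}(n)\otimes\wedge^jA[E],\qquad j\geq1,\]
with $p\delta h_1=c\epsilon$ and $p\delta h_{j+1}+h_j\delta=0$. The maps $\psi_j=(-1)^{j-1}p^jh_j$ commute with $\delta$, and $\delta\psi_1=c\epsilon$.

Over $\mathbb Q$, the complex $(\wedge^{\geq1}\mathbb Q[E],\delta)$ is a resolution of $\mathbb Q$. Let $\mathrm{Alt}$ be the chain map from it to $C_*\otimes\mathbb Q$ which sends $g_1\wedge\cdots\wedge g_j$ to the alternating sum of its orderings divided by $j!$. Then $\phi\,\psi\,\mathrm{Alt}$ is an endomorphism of a finite resolution of $\mathrm{Lie}(n)\otimes\mathbb Q$, and it induces $c\phi$. The Hopf trace formula gives
\[c\operatorname{tr}\phi=\sum_{j=1}^{n}\frac{p^j}{j!}\sum_{(g_1,\ldots,g_j)}\theta(g_1,\ldots,g_j).\]
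The inner sum is over tuples of distinct elements. The number $\theta(g_1,\ldots,g_j)\in A$ is the trace of the endomorphism of $\mathrm{Lie}(n)$ which sends $\ell$ to the coefficient of $g_1\wedge\cdots\wedge g_j$ in $\phi h_j(\ell\otimes(g_1,\ldots,g_j))$.

The function $\theta$ is $E$-invariant, and $E$ acts freely on tuples. So each inner sum is divisible by $p^k$. Since $p^j/j!\in pA$ and $\operatorname{tr}\phi$ is a unit, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Choose $k\geq a$ as above, and put $N=n+2$. Let
\[S=A[x_{g,i}\mid g\in E,\ 1\leq i\leq N],\qquad R=S^E,\]
where $E$ translates the first index. The $A$-algebra $R$ is finitely generated, and $S$ is finite over $R$. Let $U\subset\operatorname{Spec}S$ be the complement of the fixed loci of the nontrivial elements of $E$. These loci have codimension at least $N$. Hence
\begin{equation}\label{eq:depth}
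H^0(U,\cO_U)=S,\qquad H^i(U,\cO_U)=0\quad(0<i<N-1).
\end{equation}
The map $q\co U\to U/E$ is an $E$-torsor over an open subscheme of $\operatorname{Spec}R$.

Take a resolution of $S$ by finite free $R$-modules, and let $Y_0$ be its part in degrees at most $s$, where $s>\dim R$. It has homology only in degrees $0$ and $s$. On $U/E$ the homology in degree $0$ is the vector bundle $q_*\cO_U$, and sheaf cohomology vanishes in degree $s+1$. So $q_*\cO_U$ is a retract of the restriction of $Y_0$. Put $Y=Y_0\otimes K(p)$. This is a connective perfect complex annihilated by $p$.

Suppose that $c\in A$ annihilates $L_n(Y)$. Derived Lie powers are defined over schemes and commute with pullback \cite[I.4.2]{Ill71}. So $c$ annihilates $L_n(q_*\cO_U\otimes K(p))$ on $U/E$. Under descent along $q$, this complex corresponds to the equivariant complex $\cO_U\otimes_AP$, where
\[P=L_n(A[E]\otimes K(p))\]
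is formed over $A$. Its endomorphisms in the derived category are
\[H^0\big(E;R\Gamma(U,\cO_U)\otimes_A\operatorname{End}(P)\big).\]
The complex $P$ lies in degrees $0$ through $n$. By \eqref{eq:depth}, the group above therefore contains $H^0(E;S\otimes_A\operatorname{End}(P))$. Since $A$ is an $E$-equivariant summand of $S$, it contains $H^0(E;\operatorname{End}(P))$ as well. Hence $c$ annihilates $P$ over $A[E]$.

The part of $P$ in which every element of $E$ occurs exactly once is an equivariant direct summand. By the shuffle map it is equivalent to $\mathrm{Lie}(n)\otimes K(p)^{\otimes E}$. Proposition \ref{prop:trace} now shows that $p^{k+1}$ divides $c$. In particular $c\neq p^a$.
\end{proof}

\begin{remark}
The rings constructed above are rings of invariants, and are not regular. We do not know whether the bound in Theorem \ref{thm:main}(1) must grow with $d$.
\end{remark}

\section{Appendix: the differential graded Lie algebra of a Moore complex}\label{sec:app}
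We prove Proposition \ref{prop:CMN}, following \cite{CMN79}; see also \cite[Chapter 9]{Nei10}. Everything here is over $\mathbb F$, and homology is taken with respect to $\partial$. For a subalgebra $\mathcal G\subset\bar\cL$ closed under $\partial$, let $Q\mathcal G=\mathcal G/[\mathcal G,\mathcal G]$.

\begin{lem}\label{lem:Q}
Suppose that the reduced homology of $U\mathcal G$ vanishes in weights below $w$. Then $Q\mathcal G$ is acyclic in these weights, and $H(U\mathcal G)\to H(Q\mathcal G)$ is an isomorphism in weight $w$.
\end{lem}
\begin{proof}
The Lie algebra $\mathcal G$ is free. So the powers of the augmentation ideal filter $U\mathcal G$ with quotients $(Q\mathcal G)^{\otimes j}$. In a fixed weight, the terms with $j\geq2$ involve only smaller weights of $Q\mathcal G$. The lemma follows by induction on the weight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:CMN}]
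It suffices to construct the subalgebras, closed under $\partial$, and to show that $H(U\cH)=\mathbb F$. Then $Q\cH$ is acyclic by Lemma \ref{lem:Q}, so it has a basis consisting of the classes of elements $w_\alpha$ and $\partial w_\alpha$. Any homogeneous lift of a basis of $Q\cH$ generates $\cH$ freely.

Suppose that $m$ is even. The elements $u^j$ and $u^jv$, $j\geq0$, span a subcomplex $X$ of $T(u,v)$. We have $H(X)=\mathbb F$, since $\partial(u^jv)=u^{j+1}$. By the Poincar\'e--Birkhoff--Witt theorem, multiplication is an isomorphism of complexes $U\cH\otimes X\to T(u,v)$. The target has homology $\mathbb F$, whence $H(U\cH)=\mathbb F$.

Suppose that $m$ is odd. The algebra $\cH_0$ is free on the elements $x_j$, which have odd degree. In $U\cH_0$, formula \eqref{eq:dx} becomes
\[\partial x_j=\sum_{i=1}^{j-1}\binom ji x_ix_{j-i}.\]
Thus $U\cH_0$ is the cobar complex of the additive group over $\mathbb F$. Its homology is the free graded commutative algebra on the classes of
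\[\tau_0=u,\qquad \tau_k,\ \sigma_k\quad(k\geq1)\]
by \cite[I.4.27]{Jan03}. Multiplication identifies the complex $U\cH_0$ with $U\cH_1\otimes\mathbb F\{1,u\}$. Therefore the following statement holds for $k=1$:
\begin{itemize}
\item[$(*)$] The subalgebra $\cH_k$ contains $\tau_i,\sigma_i$ for all $i\geq k$. In each weight, $H(U\cH_k)$ has the same dimension as the free graded commutative algebra on these elements.
\end{itemize}

Assume $(*)$ for $k$. The reduced homology of $U\cH_k$ begins in weight $p^k$, where it has dimension $2$. The cycles $\tau_k,\sigma_k$ form a basis of it, because they are independent in $H(U\cH_0)$. By Lemma \ref{lem:Q} they are independent in $H(Q\cH_k)$.

We can therefore choose a homogeneous chain retraction of $Q\cH_k$ onto $\mathbb F\{\tau_k,\sigma_k\}$. Let $\cH_{k+1}$ be the kernel of the resulting map on $\cH_k$. It agrees with $\cH_k$ outside weight $p^k$. The monomials $\tau_k^\varepsilon\sigma_k^i$, with $\varepsilon\in\{0,1\}$ and $i\geq0$, are cycles, and they form a basis of $U\cH_k$ over $U\cH_{k+1}$. Hence
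\[H(U\cH_k)\cong H(U\cH_{k+1})\otimes\mathbb F\{\tau_k^\varepsilon\sigma_k^i\}.\]
Dividing Poincar\'e series gives $(*)$ for $k+1$.

Finally, $\cH$ agrees with $\cH_k$ in weights below $p^k$, and the reduced homology of $U\cH_k$ vanishes there. Since $k$ is arbitrary, $H(U\cH)=\mathbb F$.
\end{proof}

\end{document}
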